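# Phase diagram of the π-flux square lattice with random on-site potential: insulating chiral surfaces, corner states and a critical surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fermions on the π-flux square lattice with four Gaussian on-site couplings $g_1,\dots,g_4$ are studied near zero energy. Continuum field theory predicts three critical surfaces with chiral symmetry. We prove that on the lattice all three are Anderson insulators at weak disorder. The disorder generates a Dirac mass $\Delta$, which we compute, and states with $|E|<\Delta$ are localized on a length asymptotically at most $(\Delta^2-E^2)^{-1/2}$. This holds outside an exponentially thin neighbourhood of a surface of codimension two. For $g_4-g_3>|g_1-g_2|$ an open sample has four corner states. Correlating the random fields gives a surface that is critical at every disorder strength, with integrated density of states proportional to $E^2\ln(1/E)$.

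## I. Introduction

Disordered fermions in two dimensions are generically expected to be localized, and the exceptions are tied to symmetry or topology. Chiral symmetry can keep the band centre critical. This happens in Gade's class BDI [1], and for Dirac fermions in a non-abelian random gauge field, where a Wess-Zumino-Witten (WZW) model of class CI appears [2]. Such theories have been developed in detail for the π-flux lattice with random hopping [3] and for graphene [4].

The π-flux lattice with random on-site potential was considered by Fisher and Fradkin [5], who argued that all states are localized. Fukui [6] observed that its continuum limit has four independent couplings and becomes chiral on three coordinate planes. From a replica analysis he proposed that these planes are critical at zero energy, one in class CI and two in class BDI. It was later understood that the CI point describes the surface of a three-dimensional topological superconductor [7], so its symmetry cannot be exact and on-site in a planar lattice. That does not tell us what the lattice model does instead.

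Our starting point is a term that the continuum limit omits. Unless the couplings are tuned, potentials on neighbouring sites of a plaquette are correlated, and in second order they dimerize the hopping. Dimerization is a Dirac mass, so it dominates the marginal disorder kept in Ref. [6]. Mass renormalization of this type is the Born mechanism of topological Anderson insulators [8]. It has been studied numerically for the dimerized π-flux lattice [9] with bond disorder [10].

The closest rigorous work is the following. Bal [11] established interface indices in Born pseudo-gaps of continuum systems, without addressing localization. Localization at weak disorder is known below a band edge [12]. Pure point spectrum at every disorder strength has recently been announced for the square lattice without flux and with independent uniform site potentials [13]. None of these results covers the present model.

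In this paper we obtain its phase diagram without replicas. Put
$$g=g_1+g_2+g_3+g_4,\qquad a=g_1-g_2,\qquad b=g_4-g_3,\qquad s=g_3+g_4-g_1-g_2 .$$
We prove that the disorder opens a mobility gap whose half-width is asymptotically at least
$$\Delta=\sqrt{\frac{a^2+(b-b_*)^2}{8}},\qquad b_*=-\frac{s(4g-s)}{24}+o(g^2), \tag{1.1}$$
unless $\Delta$ is exponentially small. On the three chiral surfaces $\Delta$ never vanishes. We also prove that one sector of the diagram is a higher-order topological Anderson insulator, and we exhibit a surface that is exactly critical on the lattice.

Sec. II defines the model. Sec. III derives the mass, and Sec. IV proves localization. Sec. V treats open boundaries and correlated fields. The results are collected as three theorems in Sec. VI, and Sec. VII is a summary.

## II. Model

### A. Lattice Hamiltonian

Label plaquettes by $j\in\mathbb Z^2$ and their sites by $1,\dots,4$, counterclockwise from the lower left. Distances are in the maximum norm. After multiplying $\psi_j\in\mathbb C^4$ by $(-1)^{j_1+j_2}$, the Hamiltonian of Ref. [6] is $H=H_0+V$ with
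$$H_0(k)=\sum_{\mu=1,2}\big[(1-\cos k_\mu)B_\mu+\sin k_\mu\,A_\mu\big],\qquad V_j=\sum_{\nu=1}^4\sqrt{g_\nu}\,\omega_{\nu j}\,\alpha_\nu .$$
Here $A_1=-1\otimes\sigma_2$, $A_2=-\sigma_2\otimes\sigma_1$, $B_1=\sigma_3\otimes\sigma_1$ and $B_2=\sigma_1\otimes\sigma_1$, where the first factor distinguishes sites $\{1,2\}$ from $\{3,4\}$. These four matrices anticommute, so $H_0(k)^2=\mathcal E_k^2=\sum_\mu(2-2\cos k_\mu)$. The matrix $B_\mu$ is the hopping inside a plaquette in direction $\mu$. The potentials are
$$\alpha_1={\rm diag}(1,1,-1,-1),\quad \alpha_2={\rm diag}(1,-1,-1,1),\quad \alpha_3={\rm diag}(1,-1,1,-1),\quad\alpha_4=1 .$$

The $\omega_{\nu j}$ are independent standard Gaussians, so our $g_\nu$ is a quarter of the coupling in Ref. [6]. The proposed CI surface is $g_3=g_4=0$. The BDI surfaces are $g_2=g_4=0$ and $g_1=g_4=0$.

The map $\mathcal S(Y)=\sum_\nu g_\nu\alpha_\nu Y\alpha_\nu$ satisfies
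$$\mathcal S(B_1)=(b+a)B_1,\qquad \mathcal S(B_2)=(b-a)B_2. \tag{2.1}$$

### B. Symmetries of the ensemble

1. $H$ is real symmetric.
2. $\alpha_3$ anticommutes with $H_0$, and $-V$ has the same law as $V$.
3. The reflection $j_\mu\to-j_\mu$, combined with $A_\mu\alpha_3$, preserves $H_0$ and the law of $V$.
4. The exchange $j_1\leftrightarrow j_2$, combined with $\psi_2\leftrightarrow\psi_4$ and $\psi_3\to-\psi_3$, preserves $H_0$. It interchanges $B_1,B_2$ and also $g_1,g_2$.

A symmetric $4\times4$ matrix that commutes with both $A_\mu\alpha_3$ is a combination of $1,B_1,B_2$.

## III. Averaged Green function

Let $g$ be small. Let $L$ be the least odd integer above $\exp(2g^{-\delta})$, and put $K=\sqrt{\ln L}$. We write $\tilde O(x)$ for a quantity of norm at most $K^Cx$, with $C$ absolute. Only finitely many such exponents occur, and $\delta>0$ is fixed so that $K^C\le g^{-1/8}$ for all of them. The symbol $o(\cdot)$ refers to $g\to0$, uniformly in the ratios $g_\nu/g$.

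In this section $H$ acts on a torus of $N=L^2$ plaquettes. Let $z=i\eta$ with $1/L\le\eta\le1$, and set $G=(H-z)^{-1}$ and $\bar G=\mathbb EG$. The projection on plaquette $j$ is $P_j$, and $G_{ij}=P_iGP_j$.

Define $\|Y\|_p=(\mathbb E\|Y\|^p)^{1/p}$ with $p=\lceil100\ln L\rceil$. Then $\|Y\|\le3\|Y\|_p$ with probability at least $1-L^{-100}$, and a maximum over plaquettes costs only a constant factor in this norm.

### A. Concentration

Concentration of resolvent norms, in place of diagrams, is the strategy of Black, Drogin and Hernández [14]. We use three standard facts [15], in which $\omega'$ is an independent copy of $\omega$.

- A $\tau$-Lipschitz function of $\omega$ lies more than $t$ below its median with probability at most $e^{-t^2/2\tau^2}$.
- For smooth $Y$, $\|Y-\mathbb EY\|_p\le\frac\pi2\|\nabla Y\cdot\omega'\|_p$.
- For fixed matrices of size at most $4N$, $\|\sum\omega_i'Y_i\|_p\le C\sqrt p\,\max(\|\sum Y_iY_i^\dagger\|,\|\sum Y_i^\dagger Y_i\|)^{1/2}$.

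Let $X=\max_j\|P_jG\|=\max_j\|GP_j\|$. Since
$$\frac1X=\min_{\psi\neq0}\frac{\|(H-z)\psi\|}{\max_j|\psi_j|},$$
the function $1/X$ is $\sqrt g$-Lipschitz in $\omega$. Put $K_0=C_0K$, with $C_0$ a large absolute constant, and assume for the moment that
$$\mathbb P(X\le2K_0)\ge1/2. \tag{3.1}$$
Then $\mathbb P(X>4K_0)\le\exp(-1/32gK_0^2)$. The resolvent expressions below are bounded by powers of $L$. This event therefore contributes less than any power of $1/L$ to their norms, and we omit it.

We have $\nabla G\cdot\omega'=-GV'G$, where $V'=V(\omega')$. Given $\omega$, this Gaussian series has variance parameter at most $gX^2\|G\|^2$. For $GV'GP_j$ the parameter is at most $CgX^4$. Hence
$$\big\|\max_j\|(G-\bar G)P_j\|\big\|_p=\tilde O(\sqrt g),\qquad \|G-\bar G\|_p=\tilde O(\sqrt g)\,\|\bar G\|. \tag{3.2}$$
In the second bound we absorbed a term $\tilde O(\sqrt g)\|G-\bar G\|_p$ on the left. Translation invariance has not been used.

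### B. Ward identity

Put $M_k=\bar G(k)^{-1}$. For a unit plane wave $\phi$, Jensen's inequality gives ${\rm Im}\langle\phi,\bar G\phi\rangle\ge\eta/(\mathbb E\|H\phi\|^2+\eta^2)\ge\eta/10$. Thus $\|M_k\|\le10L$.

Let $H^k=e^{-ikj}He^{ikj}$, and let $\mathbf 1$ be the function equal to the unit matrix on every plaquette. In analogy with the correctors of homogenization theory, define
$$\Psi^k=(H^k-z)^{-1}\mathbf 1M_k,\qquad\Psi=\Psi^0 .$$
Then $\mathbb E\Psi^k_j=1$. The derivative of $\Psi^k_j$ has variance parameter at most $CgX^2\max_i\|\Psi_i^k\|^2$, so
$$\big\|\max_j\|\Psi_j^k-1\|\big\|_p=\tilde O(\sqrt g). \tag{3.3}$$

By symmetry 1, $\Psi^T(H-z)=M_0\mathbf 1^T$. Together with $(H^k-z)\Psi^k=\mathbf 1M_k$ this gives the exact identity
$$M_k-M_0=N^{-1}\,\mathbb E\,\Psi^T(H^k-H)\Psi^k .$$
The operator $H^k-H$ is deterministic and has norm at most $2\mathcal E_k$. Terms linear in the fluctuations of $\Psi$ and $\Psi^k$ therefore average to zero, and (3.3) yields $M_k=M_0+H_0(k)+\tilde O(g)\mathcal E_k$.

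Symmetries 1 and 3 place $M_0$ in the span of $1,B_1,B_2$. Symmetry 2 gives $\alpha_3M_0\alpha_3=-M_0^\dagger$. Hence $M_0=m\cdot B-i\eta'$ with real $m_1,m_2,\eta'$. Moreover,
$$M_0=-z+\mathbb E\,V_0\Psi_0=N^{-1}\mathbb E\,\Psi^\dagger(H-z)\Psi .$$
The first expression gives $m=\tilde O(g)$, and the second gives $\eta'=\eta(1+\tilde O(g))$. Therefore
$$\bar G(k)^{-1}=H_0(k)+m\cdot B-i\eta+\tilde O(g)(\mathcal E_k+\eta). \tag{3.4}$$
Since $(H_0(k)+m\cdot B)^2=|m|^2+\sum_\mu(1+m_\mu)(2-2\cos k_\mu)$, where $|m|$ is the Euclidean length, we obtain
$$\|\bar G(k)\|=(1+o(1))\,(|m|^2+\eta^2+\mathcal E_k^2)^{-1/2}. \tag{3.5}$$

We can now remove assumption (3.1). By (3.5), $\|\bar GP_j\|^2\le2N^{-1}\sum_k(\eta^2+\mathcal E_k^2)^{-1}\le CK^2$. With (3.2), this improves (3.1) to $\mathbb P(X\le K_0)\ge1/2$. Lowering $\eta$ by a factor of at most two at most doubles $X$, and $X\le1$ at $\eta=1$. By induction, (3.1)–(3.5) hold down to $\eta=1/L$.

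For the rest of this section $\eta=1/L$. Since $\|G\|^{-2}={\rm dist}(0,{\rm spec}\,H)^2+\eta^2$, Eqs. (3.2) and (3.5) show that, with probability at least $1-L^{-99}$,
$${\rm dist}(0,{\rm spec}\,H)=(1+o(1))|m|\qquad\text{if }|m|\ge\tfrac12L^{-1/2}. \tag{3.6}$$

### C. Dependence of the mass on the couplings

Let $G^0$ be the inverse of $H_0$ on the modes $k\ne0$. Summing $M_k^{-1}-H_0(k)^{-1}$ over $k$ with (3.4) and (3.5) gives
$$\max_u\|\bar G_{0u}-G^0_{0u}\|=\tilde O(g). \tag{3.7}$$
By the symmetry between $k_1$ and $k_2$, $G^0_{00}=(1-1/N)(B_1+B_2)/4$.

The Gaussian heat equation gives $\partial\bar G/\partial g_\nu=\sum_j\mathbb E\,G\alpha_\nu G_{jj}\alpha_\nu G$. Hence, at fixed $L$,
$$\frac{\partial M_0}{\partial g_\nu}=-\frac1N\sum_j\mathbb E\,\Psi_j^T\alpha_\nu G_{jj}\alpha_\nu\Psi_j=-\frac14\alpha_\nu(B_1+B_2)\alpha_\nu+\tilde O(\sqrt g).$$
At fixed $g$ and $s$, the couplings fill the rectangle $|a|\le(g-s)/2$, $|b|\le(g+s)/2$. By (2.1), throughout this rectangle
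$$\partial_am=-\tfrac14(1,-1)+o(1),\qquad\partial_bm=-\tfrac14(1,1)+o(1).$$

At $a=0$, symmetry 4 gives $m_1=m_2$. Extend this function of $b$ continuously to the real line with slope $-1/4$, and let $b_*=b_*(g,s)$ be its unique zero. Integrating the derivatives gives
$$m=-\tfrac14\,(b-b_*+a,\;b-b_*-a)+o(|a|+|b-b_*|). \tag{3.8}$$
Thus $|m|=(1+o(1))\Delta$, with $\Delta$ as in (1.1).

### D. The crossing diagram

To find $b_*$ it suffices to compute $m_1$ at $a=b=0$. Gaussian integration by parts gives
$$M_0+z=-\mathcal S(\bar G_{00})-\sum_\nu g_\nu\alpha_\nu\,\mathbb E\,(G_{00}-\bar G_{00})\alpha_\nu(\Psi_0-1).$$
The block $\bar G_{00}$ lies in the span of $1,B_1,B_2$. By (2.1), the first term is then a multiple of $1$ and does not contribute to $m$.

For the second term we use, in mean square,
$$G_{00}-\bar G_{00}=-(\bar GV\bar G)_{00}+\tilde O(g),\qquad\Psi_0-1=-(\bar GV\mathbf 1)_0+\tilde O(g).$$
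These follow from the Poincaré inequality. Indeed, the gradients of the remainders have components $\sqrt{g_\nu}(\bar G_{0u}\alpha_\nu\bar G_{u0}-G_{0u}\alpha_\nu G_{u0})$ and $\sqrt{g_\nu}(\bar G_{0u}\alpha_\nu-G_{0u}\alpha_\nu\Psi_u)$. Their $\ell^2$ norms are $\tilde O(g)$ by (3.2) and (3.3).

The kernels $\bar G_{0u}$ and $G^0_{0u}$ have $\ell^2$ norm $\tilde O(1)$, so (3.7) lets us replace one by the other:
$$m_1=-\sum_{u,\nu,\nu'}g_\nu g_{\nu'}\big(\alpha_\nu G^0_{0u}\alpha_{\nu'}G^0_{u0}\alpha_\nu G^0_{0u}\alpha_{\nu'}\big)_{12}+\tilde O(g^{5/2}).$$

This sum can be evaluated exactly. Inject a unit current at the origin of the torus of unit resistors, and remove it uniformly. Let $I_E,I_N,I_W,I_S$ be the currents leaving the node $u$ in the four directions. The entries $12,14,32,34$ of $G^0_{0u}$ are $I_E,I_N,I_S,-I_W$. The site potentials have variance $g$, and covariance $s$ across the diagonal of a plaquette. Hence
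$$m_1=-\sum_u\big[g^2I_E^3+gs\,I_E(I_N^2+I_S^2)-s^2I_NI_SI_W\big]+\tilde O(g^{5/2}).$$

Put $h=I_E+I_W$ and $v=I_N+I_S$. Dropping terms $\tilde O(1/N)$, we have $h+v=\delta_{u0}$, and all four currents equal $1/4$ at the origin. Then:

- Reflection symmetry and $I_E(u)=-I_W(u+\hat x)$ give $\sum I_E^3=\sum I_W^3=0$.
- Rotation symmetry gives $\sum h^3=\sum v^3$. Since $v=-h$ away from the origin, $\sum h^3=\sum vh^2=1/8$.
- The identity $I_E^3+I_W^3=h^3-3hI_EI_W$ gives $\sum hI_EI_W=1/24$. Hence $\sum vI_EI_W=1/16-1/24=1/48$.

Using the symmetries of the square once more,
$$\sum I_NI_SI_W=\tfrac12\sum vI_EI_W=\tfrac1{96},\qquad \sum I_E(I_N^2+I_S^2)=\tfrac12\sum v(h^2-2I_EI_W)=\tfrac1{24}.$$
Thus $m_1=-s(4g-s)/96+o(g^2)$. With (3.8), this proves the formula for $b_*$ in (1.1).

## IV. Localization

On the chiral surfaces the potential is traceless, so the usual monotonicity proof of the Wegner estimate fails. We run a multiscale analysis [16] in which a small-value estimate for a determinant takes its place, following the idea of Bourgain and Krüger [17]. We use periodic boxes and resampling, because cutting the lattice can create edge states.

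Fix $\epsilon\in(0,1)$, and assume $\Delta\ge\exp(-g^{-\delta})$ and $|E|\le(1-\epsilon)\Delta$. Let $\Lambda=\Lambda_\ell(u)$ be the box $|x-u|\le\ell$. Its resolvent $G_\Lambda$ at energy $E$ is taken with periodic boundary conditions, and $\partial\Lambda$ is its outermost layer. Call the box *good* at rate $\gamma$ if
$$\|G_\Lambda\|_{\rm HS}<e^{\sqrt\ell},\qquad12\sqrt\ell\,\|P_uG_\Lambda1_{\partial\Lambda}\|_{\rm HS}<e^{-\gamma(\ell+1)},$$
and *bad* otherwise.

Suppose $(H-E)\psi=f$ on a larger lattice. Then $(H_\Lambda-E)1_\Lambda\psi$ differs from $1_\Lambda f$ only on $\partial\Lambda$. For a good box this gives
$$|\psi_u|\le e^{\sqrt\ell}\|1_\Lambda f\|+e^{-\gamma(\ell+1)}\max_{|y-u|\le\ell+1}|\psi_y|. \tag{4.1}$$
We shall propagate the statement
$$\mathbb P(\Lambda_\ell\text{ is bad at rate }\gamma)\le\ell^{-30},\qquad\gamma\ge\ell^{-2/3}. \tag{4.2}$$

### A. Initial scale

Take $2\ell_0+1=L$ and work on the event (3.6). We use the Combes–Thomas argument for a gap [18]. Put $\kappa=(1-\epsilon/4)\sqrt{\Delta^2-E^2}$. Conjugation by $e^{\kappa|x_\mu-u_\mu|}$ turns $H$ into $H+iY+Y'$, with $Y$ Hermitian, $\|Y\|\le\sinh\kappa$ and $\|Y'\|\le\kappa^2$.

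Split $\psi=\psi_++\psi_-$ according to the sign of $H$. Let $d_\pm$ be the distances from $E$ to the spectrum above and below it. Then
$${\rm Re}\,\langle\psi_+-\psi_-,(H-E+iY)\psi\rangle\ge d_+\|\psi_+\|^2+d_-\|\psi_-\|^2-2\sinh\kappa\,\|\psi_+\|\|\psi_-\| .$$
Since $d_+d_-\ge(1-o(1))(\Delta^2-E^2)$, the conjugated resolvent has norm at most $C_\epsilon/\Delta$. So $\|G_{uy}\|\le C_\epsilon\Delta^{-1}e^{-\kappa\ell_0}$ for $y\in\partial\Lambda$.

Cover the energy window by finitely many closed intervals $J$, on each of which $\sqrt{\Delta^2-E^2}$ varies by a factor of at most $1+\epsilon/4$. Because $\Delta\ge L^{-1/2}$, statement (4.2) holds for all $E\in J$ with $\ell=\ell_0$ and $\gamma_0=(1-\epsilon/2)\min_J\sqrt{\Delta^2-E^2}$.

### B. Resolvent bound

Assume (4.2). Call a periodic box of radius $\ell^6$ or $\ell^7$ *regular* if

1. the centres of all its bad $\ell$-boxes lie within distance $2\ell$ of a set $S$ of at most 20 points, and
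2. its resolvent has norm at most $e^{\ell^3}$.

We show that it is irregular with probability at most $\ell^{-250}$. If condition 1 fails, there are 21 disjoint bad boxes. This has probability at most $(9\ell^{14-30})^{21}$.

For condition 2, take an independent copy $\omega'$. With probability at least $1/2$, it has no bad $\ell$-box and all $|\omega'_{\nu j}|\le\ell^{1/4}$. Restricting to this event costs a factor of 2.

For a fixed set $S$ and $i=1,\dots,20$, let $D_i$ be the $10i\ell$-neighbourhood of $S$. Let $\omega^i$ equal $\omega'$ on $D_i$ and $\omega$ elsewhere. It has the law of $\omega$. Some box meeting both $D_i$ and its complement is bad for $\omega^i$ with probability at most $C\ell^{2-30}$. For different $i$ these events involve disjoint layers and are independent.

There are at most $C\ell^{280}$ sets $S$. So, except with probability $C\ell^{280-560}$, condition 1 implies that some $\omega^i$ has no bad box at all.

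Fix such a pair $(S,i)$ and write $D=D_i$. Condition on $\omega'$ and on $\omega$ outside $D$; these determine $\omega^i$. Applying (4.1) at a maximum of $|\psi|$ shows that the resolvent $G'$ of $\omega^i$ has norm at most $e^{2\sqrt\ell}$. Put
$$W=(V(\omega)-V(\omega'))1_D,\qquad F(\omega_D)=\det(1+WG'_{DD}),\qquad n=4|D|\le C\ell^2 .$$
Then $F$ is a real polynomial of degree at most $n$ in $n$ Gaussian variables, and $F(\omega'_D)=1$.

Mehler's formula for the orthonormal Hermite polynomials gives $\sum_{|\beta|\le n}h_\beta(x)^2\le2^n(4/3)^{n/2}e^{|x|^2/3}$. By Cauchy–Schwarz at $x=\omega'_D$, it follows that $\|F\|_2\ge e^{-n\sqrt\ell}$. The Carbery–Wright inequality [19] states that $\mathbb P(|F|\le t\|F\|_2)\le Cn\,t^{1/n}$. Hence $|F|\ge e^{-2n\sqrt\ell}$ and $\|W\|\le\ell$, except with probability $C\ell^2e^{-\sqrt\ell}$.

In that case
$$\|(1+WG'_{DD})^{-1}\|\le\|1+WG'_{DD}\|^{n-1}/|F|\le e^{5n\sqrt\ell}.$$
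The identity $G=G'-G'(1+WG'_{DD})^{-1}WG'$ then gives $\|G\|\le e^{C\ell^{5/2}}\le e^{\ell^3}$. Summing the exceptional probabilities over $(S,i)$ proves the claim.

### C. Induction

Put $R=\ell^6$ and $R'=\ell^7$. First, if $\Lambda_R(x)$ is regular and $(H-E)\psi=0$ on it, then
$$|\psi_x|\le\tfrac12\max_{|y-x|\le R+1}|\psi_y|. \tag{4.3}$$
To see this, divide the radii into 50 equal intervals. At most 40 of them contain bad centres, so some interior one contains none. Iterating (4.1) there shows that $|\psi|$ is at most $e^{-\gamma R/200}$ times the maximum near the middle radius. Cut $\psi$ off at that radius and apply the resolvent of $\Lambda_R(x)$. This bounds $|\psi_x|$ by $C\sqrt R\,e^{\ell^3-\gamma R/200}$ times the maximum, which proves (4.3).

Now suppose that $\Lambda_{R'}(u)$ and all $R$-boxes inside it are regular. This fails with probability at most $10\ell^{-236}\le R'^{-30}$. Let $\psi=G_{\Lambda_{R'}}f$, with $f$ a unit vector on the boundary, and put $\Phi(r)=\max_{|x-u|\le r}|\psi_x|$.

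For $r<R'-\ell$, Eq. (4.3) shows that a nonzero maximum is attained at some $x$ with $|x-u|\ge r-R$. If no bad centre has its distance from $u$ in $[r-R,r]$, then (4.1) gives
$$\Phi(r)\le e^{-\gamma(\ell+1)}\Phi(r+\ell+1).$$
At most $21R$ integers $r$ are excluded, and $\Phi$ is nondecreasing. Therefore $\Phi(0)\le e^{\ell^3-\gamma(R'-22R)}$, and $\Lambda_{R'}(u)$ is good at rate $\gamma(1-\ell^{-1/2})$.

So (4.2) holds at all scales $\ell_{n+1}=\ell_n^7$, at a common rate $\gamma_\infty=(1-o(1))\gamma_0\ge(1-\epsilon)\sqrt{\Delta^2-E^2}$.

### D. Eigenfunctions

The passage from fixed to variable energy is in the spirit of Ref. [20]. Goodness is defined by rational inequalities in $E$ of degree $O(\ell^2)$. The bad energies of a box in $J$ therefore form at most $C\ell^2$ closed intervals. Two such sets intersect only if one contains a left endpoint of an interval of the other. By independence and (4.2), two disjoint boxes are bad at a common energy with probability at most $C\ell^{-28}$.

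The sum $\sum_nn^2\ell_{n+1}^2\ell_n^{-28}$ converges. So almost surely, for every $u$, all large $n$ and all $E\in J$, one of the following holds: $\Lambda_{\ell_n}(u)$ is good, or $\Lambda_{\ell_n}(x)$ is good for all $x$ with $2\ell_n<|x-u|\le2(n+1)\ell_{n+1}$.

Spectrally almost every $E$ has a polynomially bounded solution $\psi\neq0$ [21]. Choose $u$ with $\psi_u\ne0$. By (4.1), $\Lambda_{\ell_n}(u)$ is bad for large $n$, so the second alternative holds. Iterating (4.1) from a point with $n\ell_n\le|x-u|\le(n+1)\ell_{n+1}$ gives
$$\limsup_{|x|\to\infty}|x|^{-1}\ln|\psi_x|\le-\gamma_\infty .$$
These solutions are square summable, so the spectrum in $J$ is pure point.

## V. Open boundaries and correlated fields

### A. Corner states

Restrict $H$ to an open square of $n\times n$ plaquettes, with $g^{-2}\le n\le L$. We compare it with the clean dimerized Hamiltonian of Ref. [9],
$$H_r=H_0+m^0\cdot B,\qquad m^0=-\tfrac14(b+a,\,b-a).$$
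Its square is $t_1^2\otimes1+1\otimes t_2^2$, where $t_\mu$ is an open chain with alternating hoppings $1+m_\mu^0$ and $-1$. The spectrum of $t_\mu$ satisfies $|E|\ge|m^0_\mu|$. The only exception is a pair of end modes of energy $O(e^{-n|m_\mu^0|})$, present when $m_\mu^0<0$. Hence $H_r$ has four corner modes when $b>|a|$.

The inequality $|\phi_x|^2\le\|\phi\|^2/n+2\|\phi\|\|\nabla\phi\|$, applied on each sublattice of a chain, bounds the spectral weight of $|t_\mu|\le E$ at any site by $C(E+g)$. The spectral weight of $|H_r|\le E$ at a site is thus at most $C(E+g)^2$.

Let $G_r=(H_r-i\eta)^{-1}$ with $g\le\eta\le1$, and let $\chi$ project on the boundary layer of width $g^{-1/2}$. Integrating these bounds over $E$ gives
$$\|G_rP_j\|\le CK,\qquad\|G_r\chi\|^2\le Cg^{-1/2}/\eta. \tag{5.1}$$

For $\eta\le\sqrt g$ and $j$ outside the layer, we also have $(G_r)_{jj}=(B_1+B_2)/4+o(1)$. Indeed, energies below any fixed $\theta$ contribute $O(\theta+g)$. On the remaining energies $1/(E-i\eta)$ is uniformly close to a fixed polynomial, which does not see the boundary.

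Assume (3.1) for the open square, so that (3.2) holds. Let $\mathcal S$ act on the diagonal blocks of an operator. Integration by parts gives
$$\bar G=G_r+G_r(U\bar G+Z),\qquad U=m^0\cdot B+\mathcal S(\bar G),\qquad Z=\mathbb E\,\mathcal S(G-\bar G)(G-\bar G). \tag{5.2}$$
Here $U=\tilde O(g)$, $ZP_j=\tilde O(g^2)$ and $Z=\tilde O(g^2)/\eta$. The diagonal blocks of (5.2) then give $\bar G_{jj}=(G_r)_{jj}+\tilde O(g)$.

We claim that $\|G_rU\|=o(1)$. For $\eta\ge\sqrt g$ this is immediate. For smaller $\eta$, Eq. (2.1) shows that $U_j=\mathcal S(\bar G_{jj}-(B_1+B_2)/4)$, which is $o(g)$ outside the layer. Thus (5.1) gives $\|G_rU\|\le o(g)/\eta+\tilde O(g^{1/4})$.

Equation (5.2) now implies $\|\bar GP_j\|\le CK$. As in Sec. III B, this propagates (3.1) from $\eta=1$ to $\eta=g$. At $\eta=g$, Eqs. (3.2) and (5.2) give $\|G-G_r\|=o(1/g)$ with probability at least $1-L^{-99}$. Taking imaginary parts,
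$$\big\|g^2(H^2+g^2)^{-1}-g^2(H_r^2+g^2)^{-1}\big\|=o(1). \tag{5.3}$$
By the min–max principle, the low eigenvalues of $|H|$ and $|H_r|$ agree up to $o(g)$. Their spectral subspaces agree up to $o(1)$ whenever they are separated from the rest by a gap of order $g$.

### B. Disorder on one sublattice

Let $g_1=g_2$ and $g_3=g_4$, but now correlate the fields by setting $\omega_{1j}=\omega_{2j}$ and $\omega_{3j}=\omega_{4j}$. The potential vanishes on sites 2 and 4 and has variance $w=2g$ on sites 1 and 3. In this subsection $g>0$ is arbitrary.

Let $\mathcal N(E)$ be the integrated density of states per plaquette. For $E>0$, eliminating sites 2 and 4 by a Schur complement turns $E(H-E)$ into $-\nabla^2+EV-E^2$ on each of the other two sublattices. Counting negative eigenvalues gives
$$\mathcal N(E)=2+2\,n_E(E^2). \tag{5.4}$$
Here $n_\lambda$ is the integrated density of states of the scalar lattice operator $-\nabla^2+\lambda v$, with independent Gaussian $v$ of variance $w$.

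The Feynman–Kac formula, used for white noise in Ref. [22], gives
$$\int e^{-tx}dn_\lambda(x)=p_t(0)\,\mathbb E_{\rm br}\,e^{w\lambda^2Q_t/2}.$$
Here $p_t(0)\sim1/4\pi t$ is the return probability of the walk generated by $\nabla^2$, the average is over its bridge, and $Q_t$ is the sum of its squared local times. We need two facts about $Q_t$.

*Exponential moments.* Let $T_t$ be the time that the free walk spends at its starting point, so $\mathbb ET_t\sim\ln t/4\pi$. Jensen's inequality and Khasminskii's lemma give
$$\mathbb Ee^{\beta Q_t}\le\mathbb Ee^{2\beta tT_t}\le(1-2\beta t\,\mathbb ET_t)^{-1}.$$
Each half of the bridge has bounded density with respect to the free walk, and $\sqrt Q$ is subadditive. So $\mathbb E_{\rm br}e^{\beta Q_t}$ also stays bounded when $\beta t\ln t$ is small.

*Law of large numbers.* For the free walk, $\mathbb EQ_t\sim t\ln t/2\pi$. Also $Q_t$ is at least the sum of $k$ independent copies of $Q_{t/k}$. For fixed $k$ this sum has asymptotically the same mean, and its relative variance is $O(1/k)$. Hence $Q_t/(t\ln t)\to1/2\pi$ in probability. The same holds for the bridge. Its first fraction $1-\theta$ has bounded density with respect to the free walk, and its last fraction $\theta$ has mean $Q$ at most $C\theta t\ln t$.

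Put $\zeta=\lambda^2\ln(1/\lambda)$ and $t=\sigma/\zeta$. For all small $\sigma>0$, these two facts give
$$\zeta^{-1}\int e^{-\sigma x/\zeta}dn_\lambda(x)\longrightarrow\frac{e^{\sigma w/2\pi}}{4\pi\sigma}\qquad(\lambda\to0).$$
The limit is the Laplace transform of $dx/4\pi$ on $[-w/2\pi,\infty)$. By the continuity theorem, $n_\lambda(x\zeta)/\zeta\to(x+w/2\pi)_+/4\pi$. Since $\lambda^2=o(\zeta)$, Eq. (5.4) yields
$$\mathcal N(E)-\mathcal N(0)\sim\frac{g}{2\pi^2}E^2\ln\frac1E. \tag{5.5}$$
Negative energies follow from symmetry 2.

The function equal to 1 on all sites 2, and to 0 elsewhere, is an exact zero mode. That such modes obstruct dynamical localization is the observation of Elgart and Sodin [23]. Equation (5.5) makes it quantitative.

Let $\phi$ be the unit vector on site 2 at the origin, and let $\psi=(H-E-i\eta)^{-1}\phi$ with $|E|\le\eta$. Pairing with the zero mode gives $\sum_j|\psi_j|\ge1/2\eta$, while (5.5) gives $\mathbb E\|\psi\|^2\le C\ln^2(1/\eta)$. For $q>2$, splitting the sum at radius $R$ therefore gives
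$$\frac1{2\eta}\le CR\ln\frac1\eta+C_qR^{1-q/2}\Big(\mathbb E\sum_j|j|^q|\psi_j|^2\Big)^{1/2}.$$
Choose $R=c/(\eta\ln(1/\eta))$ with $c$ small, and integrate over $|E|\le\eta=1/T$. Plancherel's theorem gives, for large $T$,
$$\frac2T\int_0^\infty e^{-2t/T}\,\mathbb E\sum_j|j|^q|(e^{-itH}\phi)_j|^2\,dt\ge c_q\Big(\frac T{\ln T}\Big)^{q-2}. \tag{5.6}$$

## VI. Phase diagram

We collect what has been proved. Let $\Delta$ be given by (1.1), and recall that $L\approx\exp(2g^{-\delta})$ for an absolute constant $\delta>0$.

**Theorem 1.** *For every $\epsilon\in(0,1)$ there is $g_0>0$ such that the following holds whenever $0<g<g_0$ and $\Delta\ge\exp(-g^{-\delta})$.*

1. *On the torus of side $L$, the distance from $0$ to the spectrum lies between $(1-\epsilon)\Delta$ and $(1+\epsilon)\Delta$ with probability at least $1-L^{-99}$.*
2. *On the infinite lattice, the spectrum in $|E|\le(1-\epsilon)\Delta$ is almost surely pure point. Its eigenfunctions decay exponentially, at rate at least $(1-\epsilon)\sqrt{\Delta^2-E^2}$.*
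3. *At every fixed energy in this window, including $E=0$, the finite-volume Green function decays at that rate, in the sense of (4.2).*

The window does contain spectrum, since arbitrarily large regions with almost vanishing potential occur. However, it holds at most $C/L$ states per plaquette. This follows from part 1, because cutting the lattice into tori changes the rank by $O(L)$ per torus.

The theorem applies at every point of the three chiral surfaces with $0<g<g_0$:

| Surface | Proposed in Ref. [6] | $\Delta$ on the lattice, as $g\to0$ |
|---|---|---|
| $g_2=g_4=0$ | critical, BDI | $\sqrt{(g_1^2+g_3^2)/8}$ |
| $g_1=g_4=0$ | critical, BDI | $\sqrt{(g_2^2+g_3^2)/8}$ |
| $g_3=g_4=0$ | critical, CI (WZW) | $\sqrt{[(g_1-g_2)^2+(5g^2/24)^2]/8}$ |

On the CI surface the Born mass vanishes at $g_1=g_2$. There the crossing diagram alone, with $m_1=m_2\approx5g^2/96$, makes the system an insulator.

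A zero-energy critical point is thus possible only within distance $O(\exp(-g^{-\delta}))$ of the surface
$$g_1=g_2,\qquad g_4-g_3=b_*(g,s).$$
To order $g^2$, this surface contains the line of equal couplings studied by Fisher and Fradkin. Near it, Eq. (3.4) shows that the averaged propagator remains that of massless Dirac fermions up to exponentially long distances.

The insulating region is further divided by its boundary spectrum, according to (5.3).

**Theorem 2.** *Let $\Delta_e=\frac14\min(|b+a|,|b-a|)$. Suppose that $\Delta_e\ge\epsilon g$ and that $g$ is small, depending on $\epsilon$. For an open square of side $n$, with $g^{-2}\le n\le L$, the following holds with probability at least $1-L^{-99}$.*

1. *If $g_4-g_3>|g_1-g_2|$, exactly four eigenvalues lie in $|E|\le(1-\epsilon)\Delta_e$. They are $o(g)$, and their eigenspace is within $o(1)$ of the span of the four corner modes of $H_r$.*
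2. *Otherwise this interval contains no eigenvalue.*

On-site disorder alone thus turns the uniform π-flux lattice into a higher-order topological Anderson insulator. To our knowledge, such phases had previously been found only numerically, in Born approximation, or experimentally.

**Theorem 3.** *On the surface $g_1=g_2$, $g_3=g_4$ with the correlated fields of Sec. V B, the model fails to be dynamically localized near $E=0$, for every $g>0$. Its integrated density of states obeys (5.5), and its transport moments obey (5.6).*

The law (5.5) differs from both the Gade singularity and the WZW power law.

## VII. Summary and concluding remarks

We have determined the weak-disorder phase diagram of the π-flux lattice with four Gaussian on-site couplings. The disorder generates a dimerization, and zero energy is localized outside an exponentially thin neighbourhood of a surface of codimension two. The localized region includes all three surfaces that are chiral in the continuum limit, and one of its sectors carries corner states. Exact criticality does occur on the lattice when the disorder is confined to one sublattice.

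These results do not concern the continuum theories with a cutoff that respects chiral symmetry. They show that the lattice model is not described by those theories, because the mass arises at the scale of one plaquette.

Some questions remain open. We have not decided what happens inside the thin neighbourhood, where the sigma-model argument of Ref. [5] suggests localization on a much longer scale. The gap in Theorem 1 is asymptotically sharp, but for the infinite-volume localization length we have proved only the upper bound. Finally, the proofs use the Gaussian distribution of the potential.
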